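\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{The additive Deligne--Simpson problem for meromorphic $G$-connections:
a dimension criterion and the complete solution for $G_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

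\begin{document}
\maketitle

\begin{abstract}
The additive Deligne--Simpson problem asks which collections of local canonical forms
come from irreducible connections on the trivial $G$-bundle over $\mathbb{P}^{1}$.
We solve it for the exceptional group $G_{2}$, for any number of regular and unramified
irregular singular points and with no genericity assumption on the exponents.
The answer consists of one inequality and twelve explicit families.
Oshima's conjecture on the unfolding of spectral types follows for $G_{2}$.

For every reductive group, we show that inequalities of Crawley-Boevey type
characterize the density of irreducible solutions.
They do not characterize existence. For $E_{6}$ we give local data which carry
a six-dimensional family of irreducible connections and an eight-dimensional family
of reducible ones.
\end{abstract}

\tableofcontents

\section{Introduction}
For linear differential equations on $\mathbb{P}^{1}$, the existence of an irreducible
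equation with given local data is decided by a Kac--Moody root system.
Truncated orbits, moduli spaces and the unfolding of irregular singularities
all make sense for a reductive structure group \cite{H3}, but the quivers which
produce the root system are special to type $A$.
In this paper we determine which part of the criterion survives for a general group,
and we solve the existence problem completely for $G_{2}$.

\subsection{Classical and recent results}
The problem goes back to Deligne, Simpson \cite{Sim} and Kostov \cite{Kos}.
For $\mathrm{GL}_{n}$, its additive version was solved by Crawley-Boevey \cite{CB2}
in the Fuchsian case. With unramified irregular singularities it was solved by
Hiroe \cite{H1}, after work of Boalch \cite{Boa2} and Hiroe--Yamakawa \cite{HY}.
The multiplicative version was settled recently in \cite{CBH} and \cite{Shu}.

The problem for other groups is posed in \cite{H3} and \cite[\S 6]{Hen}.
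Generic Fuchsian data are studied by point counting in \cite{KNWG}.
Connections with one isoclinic and one regular singularity are treated by
Jakob--Yun \cite{JY} and Kamgarpour--Whitbread \cite{KW}.
For $G_{2}$, the closest work is that of Dettweiler--Reiter \cite{DR1,DR2}, who
classified the local systems with dense monodromy in $G_{2}$ that are rigid in
$\mathrm{GL}_{7}$ or in $\mathrm{O}_{7}$. Jakob \cite{Jak} studied irregular
analogues of the $\mathrm{GL}_{7}$-rigid ones.

\subsection{Canonical forms and the additive Deligne--Simpson problem}
Let $G$ be a connected complex reductive group. An (unramified) {\em canonical form} is
\[
 H=H_{k}z^{-k-1}+\cdots+H_{1}z^{-2}+H_{\mathrm{res}}z^{-1},
\]
where the coefficients are commuting elements of $\g$ and $H_{1},\ldots,H_{k}$ are
semisimple. Its {\em truncated orbit} $\OO_{H}$ is its orbit, in the space of polar parts,
under $G^{[k]}:=G(\C[z]/z^{k+1})$.
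Put $L_{i}=Z_{G}(H_{i},\ldots,H_{k})$, with $L_{1}=G$ if $k=0$.
Then $\OO_{H}$ is a coadjoint orbit of $G^{[k]}$, of dimension
\begin{equation}\label{eq:delta}
 \delta(H)=\dim G/Z_{L_{1}}(H_{\mathrm{res}})+\sum_{i=1}^{k}\dim G/L_{i};
\end{equation}
see \cite{Boa1} and \cite[\S 3]{H3}.

Let $\bH=(H^{(a)})$ be a collection of canonical forms at finitely many points $a\in\C$.
Put $\OO_{\bH}=\prod_{a}\OO_{H^{(a)}}$ and $\delta(\bH)=\dim\OO_{\bH}$, and let $\mu$
denote the sum of the residues. A tuple of polar parts with $\mu=0$ is the same as a
connection on the trivial bundle which is regular at $\infty$.
It is {\em irreducible} if no proper parabolic subalgebra contains all its coefficients.

\begin{prob}[Additive Deligne--Simpson problem]\normalfont
Decide whether $\bH$ has a {\em solution}, that is, an irreducible element of
$\OO_{\bH}\cap\mu^{-1}(0)$.
\end{prob}

If solutions exist, their moduli space has pure dimension
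\[
 d_{G}(\bH):=\delta(\bH)-2\dim[\g,\g].
\]

\subsection{A dimension criterion for reductive groups}
Put $\cZ_{\bH}=\overline{\OO}_{\bH}\cap\mu^{-1}(0)$.
A {\em constituent} of $\bH$ is a pair $(L,\bH')$, where $L$ is a proper Levi subgroup
and $\bH'\in\overline{\OO}_{\bH}$ is a collection of canonical forms for $L$ which has a
solution for the group $L$.

\begin{thm}[Theorem \ref{thm:dense}]\label{thm:dense0}
Suppose $\cZ_{\bH}\neq\emptyset$. Then the solutions are dense in $\cZ_{\bH}$ if and only
if $d_{L}(\bH')<d_{G}(\bH)$ for every constituent $(L,\bH')$.
\end{thm}

For Fuchsian $\mathrm{GL}_{n}$-data, inequalities of this kind are also necessary for the
existence of a single solution \cite{CB2}. For other groups even the weak inequalities
can fail.

\begin{thm}[Theorem \ref{thm:E6}]
For $G=E_{6}$ there is a triple $\bH$ of semisimple orbits with $d_{G}(\bH)=6$ which has
both a solution and a constituent with $d_{L}(\bH')=8$.
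\end{thm}

\subsection{Statement of the main theorem}\label{sec:statement}
Let $G=G_{2}$ and let $V$ be its seven-dimensional representation. We write
$\ft=\{x\in\C^{3}\mid x_{1}+x_{2}+x_{3}=0\}$, with short roots $\pm x_{i}$ and long roots
$x_{i}-x_{j}$. The nonzero adjoint orbits are the following.
\begin{center}
\begin{tabular}{c|l|c|c}
 & description & dimension & rank on $V$\\\hline
$\sM$ & nilpotent, Jordan type $(2,2,1,1,1)$ & 6 & 2\\
$\sN$ & nilpotent, Jordan type $(3,2,2)$ & 8 & 4\\
$\sA_{a}$ & orbit of $(a,a,-2a)$, $a\neq0$ & 10 & 6\\
$\sB_{b}$ & orbit of $(b,-b,0)$, $b\neq0$ & 10 & 4\\
$\sB_{0}$ & nilpotent, Jordan type $(3,3,1)$ & 10 & 4\\
$\sR_{x}$ & regular, with semisimple part $x\in\ft$ & 12 & 6
\end{tabular}
\end{center}
We discard canonical forms which are zero. Let $m$ be the sum of the pole orders of the
remaining ones.

\begin{thm}[Main theorem]\label{thm:main}
A collection $\bH$ of canonical forms for $G_{2}$ has a solution if and only if one of the
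following holds.
\begin{enumerate}
\item[\rm(I)] $\delta(\bH)\ge 2m+24$.
\item[\rm(II)] $\bH$ is Fuchsian, and its orbits are, up to order, as in the table.
\begin{center}\rm
\begin{tabular}{c|l|l|c}
 & orbits & condition & $d_{G}$\\\hline
1 & $\sR_{x},\sB_{b},\sM$ & $x_{1},x_{2},x_{3}\notin\{0,b,-b\}$ & 0\\
2 & $\sR_{x},\sA_{a},\sM$ & $x_{1},x_{2},x_{3}\notin\{a,-a\}$ & 0\\
3 & $\sR_{x},\sN,\sN$ & $x\neq0$ & 0\\
4 & $\sA_{a},\sA_{b},\sN$ & none & 0\\
5 & $\sA_{a},\sB_{b},\sN$ & $b\neq0$ & 0\\
6 & $\sA_{a},\sM,\sM,\sM$ & none & 0\\
7 & $\sR_{x},\sM,\sM,\sM$ & $x_{1}x_{2}x_{3}\neq0$ & 2\\
8 & $\sA_{a},\sN,\sM,\sM$ & none & 2\\
9 & $\sN,\sN,\sN,\sM$ & none & 2
\end{tabular}
\end{center}
\item[\rm(III)] $\bH$ consists of a double pole and a simple pole which are, up to
conjugation, as in the table. Here $a,b\neq0$, and $x\in\ft$ is the semisimple part of
$H_{\mathrm{res}}$.
\begin{center}\rm
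\begin{tabular}{c|c|l|c|l}
 & $H_{1}$ & $H_{\mathrm{res}}$ & simple pole & condition\\\hline
10 & $(b,-b,0)$ & not central in $\lv_{1}$ & $\sM$ & $x_{1}x_{2}x_{3}\neq0$\\
11 & $(a,a,-2a)$ & not central in $\lv_{1}$ & $\sM$ & $x_{1}x_{2}\neq0$\\
12 & $(a,a,-2a)$ & central in $\lv_{1}$ & $\sN$ & $x\neq0$
\end{tabular}
\end{center}
\end{enumerate}
\end{thm}

The data in rows 2, 3 and 5 are rigid in $\mathrm{O}_{7}$, so they are additive relatives
of the local systems in \cite{DR2}.

\subsection{A conjecture by Oshima}
The {\em spectral type} of a canonical form records the chain
$L_{k}\supset\cdots\supset L_{1}\supset L_{0}$, where $L_{0}$ is the centralizer in
$L_{1}$ of the semisimple part of $H_{\mathrm{res}}$, together with the orbit of the
nilpotent part. The {\em finest unfolding} replaces it by $k+1$ simple poles with Levi
subgroups $L_{k},\ldots,L_{0}$, and attaches the nilpotent part to $L_{0}$.
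A collection of spectral types is {\em irreducibly realizable} if some $\bH$ of these
types has a solution.

Oshima \cite{Osh} conjectured that three properties are equivalent: irreducible
realizability, irreducible realizability of the finest unfolding, and versal
realizability, which is realizability throughout a whole unfolding family.
Hiroe \cite{H3} proved for every $G$ that the first and third are equivalent and imply
the second. He proved the remaining implication for $\mathrm{GL}_{n}$ in \cite{H2}.

\begin{cor}[Corollary \ref{cor:osh}]
Oshima's conjecture holds for $G_{2}$.
\end{cor}

\subsection{A further discussion}
We do not solve the existence problem for all reductive groups, and we do not treat
ramified singularities. In general, Theorem \ref{thm:dense0} gives only a sufficient
condition. Rows 3 and 9 show that this limitation is already present for $G_{2}$.
The data $(\sR_{(1,-1,0)},\sN,\sN)$ and $(\sN,\sN,\sN,\sM)$ have solutions, although a
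long root $\fsl_{2}$ supplies constituents with $d_{L}=d_{G}$.

\section{Truncated orbits and parabolic subalgebras}
We identify polar parts with the dual of the Lie algebra of $G^{[k]}$, using the residue
of a nondegenerate invariant form on $\g$. The symplectic form of a truncated orbit is
denoted by $\omega$. We say that an identity of $2$-forms holds on a constructible set if
it holds on each smooth locally closed subvariety of that set.

\subsection{Splitting off the leading term}
We recall the usual splitting lemma in the form we need.

\begin{lem}\label{lem:split}
Let $k\ge1$, let $S\in\g$ be semisimple, and put $F=Z_{G}(S)$.
Every polar part $A=Sz^{-k-1}+\cdots$ is uniquely of the form
\[
 A=\mathrm{Ad}(e^{zX_{1}}\cdots e^{z^{k}X_{k}})(Sz^{-k-1}+B),
\]
where $X_{j}\in[S,\g]$ and $B$ is an $\mathfrak{f}$-valued polar part of order at most $k$.
The $X_{j}$ and $B$ are polynomial in $A$, and they take values in any subalgebra which
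contains the coefficients of $A$. Two such polar parts are $G^{[k]}$-conjugate if and only
if their parts $B$ are $F^{[k-1]}$-conjugate.
\end{lem}
\begin{proof}
The coefficient of $z^{-k-1+j}$ on the right is the sum of $[X_{j},S]$, the corresponding
coefficient of $B$, and a Lie polynomial in $S$ and the earlier unknowns.
So the equations are solved recursively, using $\g=\mathfrak{f}\oplus[S,\g]$.
Any subalgebra containing $S$ inherits this decomposition.

An element of $G^{[k]}$ which conjugates $Sz^{-k-1}+B$ to $Sz^{-k-1}+B'$ has its constant
term in $F$. It therefore factors as $e^{zX_{1}}\cdots e^{z^{k}X_{k}}f$ with
$X_{j}\in[S,\g]$ and $f\in F^{[k]}$. Uniqueness gives $B'=\mathrm{Ad}(f)B$.
The converse is clear.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $H$ be a canonical form.
\begin{enumerate}
\item The closure $\overline{\OO}_{H}$ is the finite union of the truncated orbits obtained
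by replacing $H_{\mathrm{res}}$ with an element of
$\overline{\mathrm{Ad}(L_{1})H_{\mathrm{res}}}$.
\item For a Levi subgroup $L$, the $\lv$-valued elements of $\overline{\OO}_{H}$ form
finitely many truncated orbits of canonical forms for $L$.
\item For a Borel subalgebra $\mathfrak{b}=\ft\oplus\mathfrak{n}$, the form $\omega$
vanishes on the set of $\mathfrak{b}$-valued elements of $\OO_{H}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=0$. Then 1 is standard, and 2 follows from $[\g,X]\cap\lv=[\lv,X]$ for $X\in\lv$.
For 3, the intersection of an adjoint orbit with $\mathfrak{b}$ is Lagrangian
\cite[Theorem 3.3.7]{CG}, and a subvariety of an isotropic variety is isotropic
\cite[\S1.3]{CG}.

Let $k\ge1$, put $S=H_{k}$, and argue by induction.
The polar parts whose leading coefficient is conjugate to $S$ form a closed set.
Lemma \ref{lem:split} identifies it with $G\times_{F}([S,\g]^{k}\times\{B\})$, and
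$\OO_{H}$ is the subset where $B$ lies in the truncated $F$-orbit of $H-Sz^{-k-1}$.
This proves 1. The orbit of $S$ meets $\lv$ in finitely many $L$-orbits, and the splitting
can be performed inside $\lv$. This proves 2.

The leading coefficient of a $\mathfrak{b}$-valued element of $\OO_{H}$ is conjugate under
$N=\exp\mathfrak{n}$ to one of finitely many $S'\in\ft$. By Lemma \ref{lem:split}, the set
in 3 is thus a finite union of sets $N^{[k]}\cdot(S'z^{-k-1}+Y)$, where $Y$ consists of
Borel-valued elements of a truncated orbit of $Z_{G}(S')$.
The form $\omega$ vanishes on $S'z^{-k-1}+Y$ by induction.
If $\xi$ is $\mathfrak{n}$-valued and the tangent vector $v$ at $A$ is
$\mathfrak{b}$-valued, then $\omega([\xi,A],v)$ is, up to sign, the pairing of $\xi$ with
$v$. This is zero, which proves 3.
\end{proof}

\subsection{Restriction of the symplectic form}
\begin{prop}\label{prop:restrict}
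Let $P$ be a parabolic subgroup with Levi factor $L$, and let
$\pi\colon\mathfrak{p}\to\lv$ be the projection.
Let $(\OO',\omega')$ be the truncated $L$-orbit of a canonical form $H'$.
Then $\omega=\pi^{*}\omega'$ on $\OO_{H}\cap\pi^{-1}(\OO')$.
\end{prop}
\begin{proof}
This set is $L^{[k]}\cdot Y$, where $Y=\OO_{H}\cap\pi^{-1}(H')$.
The coefficients of $H'$ commute, so $Y$ takes values in one Borel subalgebra.
Hence $\omega$ vanishes on $Y$ by Lemma \ref{lem:orbit}.

Let $A\in Y$, and let $\xi,\eta$ be $\lv$-valued.
Tangent vectors to $Y$ take values in $\ker\pi$, so they are $\omega$-orthogonal to
$[\xi,A]$. Finally, $\omega([\xi,A],[\eta,A])$ is the pairing of $[\xi,\eta]$ with $A$,
which equals its pairing with $H'$.
\end{proof}

\section{Dimension criterion for reductive groups}
A tuple in $\g$ is irreducible if and only if it is stable for $G/Z(G)$; see \cite{Ric}
and \cite[\S7.3]{H3}. Its orbit is then a whole fiber of the affine quotient map, so it is
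separated by invariants from every reducible tuple.
At a solution, the moment map $\mu$ is a submersion onto $[\g,\g]$.
Thus the solutions form a smooth variety of dimension
\begin{equation}\label{eq:exp}
 \delta(\bH)-\dim[\g,\g]=\tfrac12\bigl(\delta(\bH)+d_{G}(\bH)\bigr).
\end{equation}
In particular, there is no solution if $d_{G}(\bH)<0$, and there are finitely many up to
conjugation if $d_{G}(\bH)=0$.

\subsection{Density of solutions}
The following estimate replaces the dimension count for quiver representations in
\cite{CB1}.

\begin{prop}\label{prop:estimate}
Let $Y\subset\OO_{\bH}\cap\mu^{-1}(0)$ be an irreducible $G$-stable subvariety consisting
of reducible connections. Then there is a constituent $(L,\bH')$ with
\[
 \dim Y\le\tfrac12\bigl(\delta(\bH)+d_{L}(\bH')\bigr).
\]
\end{prop}
\begin{proof}
For $A\in Y$, choose a parabolic subalgebra $\mathfrak{p}$ which is minimal among those
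containing the coefficients of $A$. Then $\pi(A)$ is an irreducible $L$-connection.
It lies in $\overline{\OO}_{\bH}$, being a limit of conjugates of $A$.
By Lemma \ref{lem:orbit}, it is a solution for a constituent, and only finitely many pairs
$(P,\bH')$ occur up to conjugation.

Hence, for one such pair, there is a smooth subvariety $Y_{0}\subset Y$ of
$\mathfrak{p}$-valued connections such that $G\times Y_{0}\to Y$ is dominant and
$\pi(Y_{0})$ consists of solutions for $(L,\bH')$.
At a general $A\in Y_{0}$ we have $T_{A}Y=T_{A}Y_{0}+[\g,A]$.
Since $\mu$ vanishes on $Y$, the space $[\g,A]$ lies in the kernel of $\omega|_{T_{A}Y}$.
The form $\omega'$ has rank $d_{L}(\bH')$ on the variety of solutions for $(L,\bH')$.
By Proposition \ref{prop:restrict}, the rank $r$ of $\omega|_{T_{A}Y}$ is therefore at most
$d_{L}(\bH')$.

A subspace of rank $r$ in a symplectic space of dimension $\delta$ has dimension at most
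$(\delta+r)/2$. The estimate follows.
\end{proof}

\begin{thm}\label{thm:dense}
Suppose $\cZ_{\bH}\neq\emptyset$. Then the solutions are dense in $\cZ_{\bH}$ if and only
if $d_{L}(\bH')<d_{G}(\bH)$ for every constituent $(L,\bH')$.
\end{thm}
\begin{proof}
Assume the inequalities. The central part of $\mu$ is constant on $\overline{\OO}_{\bH}$,
hence zero. So every component of $\cZ_{\bH}$ has dimension at least \eqref{eq:exp}.
A dense open subset $Y$ of the component lies in one product of truncated orbits
$\OO_{\bH_{1}}\subset\overline{\OO}_{\bH}$, and we may take $Y$ to be $G$-stable.
The constituents of $\bH_{1}$ are constituents of $\bH$.
Proposition \ref{prop:estimate} therefore shows that $Y$ contains an irreducible
connection. Then $\dim Y=\delta(\bH_{1})-\dim[\g,\g]$, which forces
$\OO_{\bH_{1}}=\OO_{\bH}$.

Conversely, assume density. Then $\cZ_{\bH}/\!/G$ has pure dimension $d_{G}(\bH)$, and the
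reducible connections map to a nowhere dense closed subset of it.
A solution for a constituent $(L,\bH')$ has a closed $L$-orbit, and hence a closed
$G$-orbit by Luna's criterion \cite{Lun}. This $G$-orbit contains only finitely many
$L$-orbits of $\lv$-valued tuples, by the tangent space argument of Lemma \ref{lem:orbit}.
So the image of these solutions has dimension $d_{L}(\bH')$, which must be smaller than
$d_{G}(\bH)$.
\end{proof}

\subsection{An example in type $E_{6}$}
We use the symplectic slice theorem \cite{Los}. Let $A\in\mu^{-1}(0)$ be a point with
closed orbit in a smooth affine Hamiltonian $G$-variety. Let $K$ be its stabilizer, and put
$\Sigma=\ker d_{A}\mu/T_{A}(G\cdot A)$, with quadratic moment map $\mu_{\Sigma}$.
Then a saturated analytic neighborhood of $G\cdot A$ in $\mu^{-1}(0)$ is equivariantly
isomorphic to a saturated neighborhood of $G/K$ in $G\times_{K}\mu_{\Sigma}^{-1}(0)$.

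\begin{thm}\label{thm:E6}
For $G=E_{6}$ there is a triple $\bH$ of semisimple orbits with $d_{G}(\bH)=6$ which has
both a solution and a constituent with $d_{L}(\bH')=8$.
\end{thm}
\begin{proof}
Write
\[
 \g=\fsl(E_{1})\oplus\fsl(E_{2})\oplus\fsl(E_{3})\oplus W\oplus W^{*},\qquad
 W=E_{1}\otimes E_{2}\otimes E_{3},\quad \dim E_{j}=3.
\]
Three generic semisimple orbits in $\fsl_{3}$ have a solution \cite{CB2}.
Choose such solutions $(X_{i})$ in $\fsl(E_{1})$ and $(X'_{i})$ in $\fsl(E_{2})$.
We require the eigenvalues of $X'_{i}$ to be the negatives of those of $X_{i}$ for
$i=1,2$, and the eigenvalues to be otherwise generic.

Put $A_{i}=X_{i}+X'_{i}$. The ranks of $A_{1},A_{2},A_{3}$ on $E_{1}\otimes E_{2}$ are
$6,6,9$. Their $G$-orbits thus have dimensions $48,48,66$, and $d_{G}=162-156=6$.
The orbit of $A=(A_{i})$ is closed, and its stabilizer has Lie algebra $\fsl(E_{3})$.
The multiplicity of $E_{3}$ in $\Sigma$ is $21-2\cdot9=3$, and we get
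\[
 \Sigma=\C^{4}\oplus E_{3}^{\oplus3}\oplus(E_{3}^{*})^{\oplus3}.
\]
A basis of $E_{3}$, viewed as a point of $E_{3}^{\oplus3}$, lies in $\mu_{\Sigma}^{-1}(0)$.
It has a closed orbit and a finite stabilizer, and it can be taken arbitrarily small.
Hence the triple of orbits has a solution.

The centralizer $L$ of a coroot of $\fsl(E_{3})$ has semisimple part
$\fsl(E_{1}\oplus E_{2}^{*})$. There the $A_{i}$ have eigenvalue multiplicities $(2,2,2)$,
$(2,2,2)$ and $(1^{6})$, so $d_{L}=24+24+30-70=8$.
The slice at $A$ for this $\mathrm{SL}_{6}$ is $\C^{4}\oplus\C^{3}\oplus\C^{3}$.
The identity component $\C^{\times}$ of the stabilizer acts on the last two summands with
opposite nonzero weights. The zero fiber of the moment map again contains small stable
points, so we obtain a constituent.
\end{proof}

The first slice is the local model of $\mathrm{SU}(3)$ gauge theory with three flavors.
Its two branches, known from \cite{APS}, suggested this example.

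\section{Canonical forms for $G_{2}$}
From now on $G=G_{2}$. We use the standard decompositions
\[
 \g=\fsl(E)\oplus E\oplus E^{*},\qquad V=E\oplus E^{*}\oplus\C v_{0},\qquad E=\C^{3}.
\]
The space $V$ carries an invariant symmetric form $\langle\,,\rangle$ with
$\langle v_{0},v_{0}\rangle=1$, and an invariant cross product. The expression
$\langle u\times v,w\rangle$ is alternating, and
\[
 u\times(u\times v)=-\langle u,u\rangle v+\langle u,v\rangle u.
\]
The maximal parabolic subgroups are the stabilizers of the isotropic lines, and of the
isotropic planes on which the cross product vanishes.
The stabilizer of a non-isotropic vector is conjugate to $\mathrm{SL}(E)$.
The table of orbits in Section \ref{sec:statement} follows from the Jordan decomposition
and the list of nilpotent orbits \cite{CM}. Each orbit is stable under $X\mapsto-X$.

\subsection{The range $\delta(\bH)\ge2m+24$}
\begin{prop}\label{prop:range}
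If $\delta(\bH)\ge2m+24$, then $\bH$ has a solution.
\end{prop}
\begin{proof}
Write $\delta=\delta(\bH)$. Since $\delta\le12m$, we have $m\ge3$.
A proper Levi subgroup has semisimple rank at most one. So for any collection of total
pole order at most $m$, every constituent satisfies
\begin{equation}\label{eq:levi}
 d_{L}\le2m-6<\delta-28.
\end{equation}
By Theorem \ref{thm:dense}, it suffices to show that $\cZ_{\bH}\neq\emptyset$.

Suppose first that all poles have order at most two, and put $H_{1}=0$ at the simple ones.
For each pole, let $\mathcal{C}\subset\lv_{1}\times\C$ be the closure of
\[
 \{(sR,s)\mid s\neq0,\ R\in\mathrm{Ad}(L_{1})H_{\mathrm{res}}\}.
\]
Its fiber at $s=0$ contains $0$ and consists of nilpotent elements.
Consider the family over the $s$-line formed by the $G$-conjugates of
\[
 H_{1}z^{-2}+(R+Y)z^{-1},\qquad (R,s)\in\mathcal{C},\quad Y\in[H_{1},\g].
\]
Let $\mathcal{X}$ be the fiber product of these flat families over all poles.
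It is irreducible of dimension $\delta+1$. Its fiber at $0$ is a finite union of products
of truncated orbits, each of dimension at most $\delta$.

The zero set of $\mu$ in this fiber is nonempty. By \eqref{eq:exp}, \eqref{eq:levi} and
Proposition \ref{prop:estimate}, it has dimension at most $\delta-14$.
Every component of the zero set of $\mu$ in $\mathcal{X}$ has dimension at least
$\delta-13$, and so contains a point with $s\neq0$.
Dividing the residues of this point by $s$ gives a point of $\cZ_{\bH}$.

Suppose next that some form $H$ in $\bH$ has $k\ge2$ and $H_{k}\neq0$.
Replace all residues by their semisimple parts, and conjugate all forms into $\ft$.
Choose orthogonal roots $\alpha,\beta$ which do not vanish on $H_{k}$.
Their subalgebras $\fsl_{2}$ commute, and their coroots span $\ft$.
Take root vectors with $[e_{\alpha},e_{-\alpha}]=\alpha^{\vee}$.
Conjugation by $\exp(tze_{\alpha})\exp(z^{k-1}e_{-\alpha})$ changes the $\ft$-component of
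the residue by $t\,\alpha(H_{k})\alpha^{\vee}$, and likewise for $\beta$.
The components along $\pm\alpha$ and $\pm\beta$ can then be removed by some
$\exp(z^{k}X)$. Thus every element of $\ft$ is the residue of an element of
$\overline{\OO}_{H}$, and $\cZ_{\bH}\neq\emptyset$.
\end{proof}

\subsection{Symbols and Scott's inequality}
\begin{df}[Symbol]\normalfont
To a simple pole we attach the letter of its orbit.
To a pole of order $k+1\ge2$ we attach $k+1$ letters.
For $1\le i\le k$, the $i$-th letter is $\sA$, $\sB$ or $\sR$ according as $L_{i}$ has long
roots, short roots or no roots. The remaining letter repeats the one for $i=1$ if
$H_{\mathrm{res}}$ is central in $\lv_{1}$, and is $\sR$ otherwise.
The resulting $m$ letters form the {\em symbol} of $\bH$.
\end{df}

By \eqref{eq:delta}, $\delta(\bH)$ is the sum of the dimensions of the letters.
Let $\rho(\bH)$ be the sum of their ranks on $V$.
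The next lemma is the additive form of Scott's inequality \cite{Sco}.

\begin{lem}\label{lem:scott}
Consider a connection with coefficients in $\mathrm{End}(W)$, regular at $\infty$.
Suppose that no nonzero vector of $W$ or of $W^{*}$ is killed by all the coefficients.
Let $r_{a}$ be the rank of multiplication by the polar part at $a$, as a map
$W[z]\to W[z,z^{-1}]/W[z]$. Then $\sum_{a}r_{a}\ge2\dim W$.
\end{lem}
\begin{proof}
Let $U$ be the direct sum of the images of these maps.
Multiplication on constant vectors is injective $W\to U$, and the sum of residues is
surjective $U\to W$. Their composite is zero.
\end{proof}

\begin{lem}\label{lem:sl3}
An $\fsl(E)$-valued connection is irreducible for $G$ if and only if it is irreducible on
$E$. If $\rho(\bH)<14$, then every solution for $\bH$ is conjugate to an $\fsl(E)$-valued
one.
\end{lem}
\begin{proof}
If $E$ is irreducible, then $V$ has no invariant isotropic line or plane.
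Conversely, a proper parabolic subalgebra of $\fsl(E)$ lies in the proper parabolic
subalgebra of $\g$ defined by the same cocharacter.

For $W=V$, the number $r_{a}$ may be computed on the canonical form. It equals
\[
 \operatorname{codim}\Bigl(\ker H_{\mathrm{res}}\cap\bigcap_{j\ge1}\ker H_{j}\Bigr)
 +\sum_{i=1}^{k}\operatorname{codim}\bigcap_{j\ge i}\ker H_{j}.
\]
Each term is at most the rank of the corresponding letter.
If $\rho(\bH)<14$, then Lemma \ref{lem:scott} and $V\cong V^{*}$ give a nonzero vector
killed by the solution. By irreducibility, this vector is not isotropic.
\end{proof}

\begin{prop}\label{prop:list}
Suppose that $\bH$ has a solution and $\delta(\bH)<2m+24$.
Then $\bH$ has the shape of one of the rows $1$--$12$ of Theorem \ref{thm:main},
the conditions being ignored.
\end{prop}
\begin{proof}
Give a letter of dimension $2w+2$ the weight $w$, so that $\sM,\sN,\sA,\sB,\sR$ have
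weights $2,3,4,4,5$. The total weight is at most $11$ by hypothesis, and at least $14-m$
because $d_{G}(\bH)\ge0$. This leaves the following symbols.
\begin{center}
\begin{tabular}{l|l}
$\rho\ge14$ & $\sR\sA\sM,\ \sR\sN\sN,\ \sA\sA\sN,\ \sA\sB\sN,\ \sA\sN\sM\sM,\ \sN\sN\sN\sM$\\
$\rho=12$, without $\sN$ & $\sR\sB\sM,\ \sR\sM\sM\sM,\ \sA\sM\sM\sM$\\
$\rho=12$, with $\sN$ & $\sB\sB\sN,\ \sB\sN\sM\sM,\ \sN\sN\sM\sM,\ \sN\sM\sM\sM\sM$\\
$\rho=10$ & $\sB\sM\sM\sM,\ \sM\sM\sM\sM\sM$
\end{tabular}
\end{center}
The third line is excluded by Lemma \ref{lem:sl3}, since $\sN$ does not meet $\fsl(E)$.
The symbols in the last line are Fuchsian, and the ranks on $E$ of an $\fsl(E)$-valued
solution would sum to $5$. This contradicts Lemma \ref{lem:scott}.

An irregular pole contributes at least two letters from $\{\sA,\sB,\sR\}$, and never both
$\sA$ and $\sB$. So it can occur only for $\sR\sB\sM$, $\sR\sA\sM$ and $\sA\sA\sN$.
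These give rows 10--12.
\end{proof}

\section{The twelve families}
We shall use two remarks. First, if $d_{G}(\bH)=0$, then every irreducible point of
$\cZ_{\bH}$ is a solution, because a smaller product of orbits has $d_{G}<0$.
Second, consider rows 10--12. By Lemma \ref{lem:split}, a solution amounts to an element
$B$ of the orbit at the simple pole such that the pair $(H_{1},B)$ is irreducible and the
$\lv_{1}$-component of $-B$ is $L_{1}$-conjugate to $H_{\mathrm{res}}$.

Put $h=(1,1,-2)$, the coroot of the short root $-x_{3}$. It defines gradings
$\g=\bigoplus_{|j|\le3}\g_{j}$ and $V=\bigoplus_{|j|\le2}V_{j}$.
Since $h$ is the neutral element of an $\fsl_{2}$-triple for $\sN$, both $\g_{\ge2}$ and
$\g_{\le-2}$ lie in $\overline{\sN}$.

\subsection{Families contained in $\fsl_{3}$}
\begin{prop}\label{prop:A}
The conditions in rows $1$, $6$, $7$ and $10$ are necessary and sufficient.
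\end{prop}
\begin{proof}
By Lemma \ref{lem:sl3} we may work in $\fsl(E)$, where $\sM$ consists of the traceless
matrices of rank one. An invertible cyclic matrix in $\fsl(E)$ is regular in $\g$.

{\em Row $1$.} This is the classical hypergeometric case.
We need $X\in\sR_{x}$ and $Y\in\sB_{b}$ with $X-Y$ of rank one.
If they have a common eigenvalue $\lambda$, then Lemma \ref{lem:scott} for
$(X-\lambda,\lambda-Y,Y-X)$ shows that the pair is reducible.
If the spectra are disjoint, take the two companion matrices.
Given a proper nonzero invariant subspace, they would agree on it or on the quotient, and
would share an eigenvalue.

{\em Rows $6$ and $7$.} By Lemma \ref{lem:scott}, the first residue must be invertible.
Conversely, let $X$ be the companion matrix with eigenvalues $x_{i}\neq0$ in row 7.
In row 6, let $X$ have zero diagonal and all other entries $-a$.
In both cases $X$ is invertible, its diagonal is zero, and its directed graph is strongly
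connected. Write $X$ as the sum of three matrices, each keeping one column of $X$.
These lie in $\sM$. A nonzero subspace invariant under them contains one column of $X$,
and hence all three. So the tuple is irreducible.

{\em Row $10$.} We may assume $H_{1}=\mathrm{diag}(b,-b,0)$ and $B=(u_{i}v_{j})$.
The pair is irreducible if and only if all $u_{i}v_{i}\neq0$.
The $\lv_{1}$-component of $B$ is its diagonal, which can be any element of $\ft$.
\end{proof}

\subsection{The minimal orbit}\label{sec:min}
We use the following result of Brylinski and Kostant \cite{BK}.
The projection $\g\to\fsl(E)$, written $B\mapsto Z$, identifies the nilpotent cone of
$\fsl(E)$ with the quotient of $\overline{\sM}$ by the center of $\mathrm{SL}(E)$.
The preimage of the regular nilpotent orbit is a single $\mathrm{SL}(E)$-orbit, which is
its threefold cover.

Let $Z'$ be the upper left $2\times2$ block of $Z$, and put $\tau=\tr Z'$ and $c=\det Z'$.
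Let $L=Z_{G}(h)$. This is the block diagonal subgroup $\mathrm{GL}_{2}$ of
$\mathrm{SL}(E)$.

\begin{lem}\label{lem:corner}
We have $\C[\overline{\sM}]^{L}=\C[\tau,c]$, and $(\tau,c)$ takes all values in $\C^{2}$.
For $B\in\overline{\sM}$, the pair $(h,B)$ is irreducible if and only if $c\neq0$.
\end{lem}
\begin{proof}
Write $Z=\left(\begin{smallmatrix}Z'&\beta\\ \gamma&-\tau\end{smallmatrix}\right)$.
The $L$-invariants of $Z$ are generated by $\tau$, $c$, $\gamma\beta$ and $\gamma Z'\beta$.
Nilpotency of $Z$ is equivalent to
\[
 \gamma\,\mathrm{adj}(z-Z')\,\beta=(c-\tau^{2})z+\tau c.
\]
This expresses the last two invariants through $\tau$ and $c$, and it can be solved for
any cyclic $Z'$. Since $L$ contains the center of $\mathrm{SL}(E)$, the first assertion
follows.

Suppose that $(h,B)$ is reducible. After conjugation by $L$, it lies in the parabolic
subalgebra of a nontrivial diagonal cocharacter. Then $Z$ preserves a proper nonzero
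coordinate subspace of $E$. So $Z'$ acts nilpotently on a nonzero subspace or quotient of
$\C^{2}$, and $c=0$.

Conversely, every value $(\tau,0)$ is attained by a nilpotent matrix $B\in\fsl(E)$
supported in the lower right $2\times2$ block. For this $B$ the pair is reducible, and so
is every pair with the same invariants.
\end{proof}

\begin{prop}\label{prop:B}
The conditions in rows $2$ and $11$ are necessary and sufficient.
\end{prop}
\begin{proof}
In row 11 we need $-Z'$ to be non-scalar with eigenvalues $x_{1},x_{2}$, so that
$c=x_{1}x_{2}$. If $c\neq0$, then $Z'$ is automatically non-scalar, as $Z$ is nilpotent.
Lemma \ref{lem:corner} gives the result.

For row 2, let $x$ be the semisimple part of $ah+B$. The functions
\[
 q=\sum_{i}x_{i}^{2},\qquad f=\prod_{i}(x_{i}^{2}-a^{2})
\]
are coordinates on $\g/\!/G$. We have $q=6a^{2}+6a\tau$.
The function $f$ is a constant multiple of $\det_{V}(ah+B-a)$. It has degree at most two
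in $B$, because $B$ has rank at most two. Hence $f$ is the sum of a multiple $\kappa c$
and a polynomial in $\tau$. It vanishes on the matrices $B$ used at the end of the last
proof, so $f=\kappa c$.

If $\kappa=0$, then fixing $\tau$ and varying $c$ gives infinitely many non-conjugate
solutions for one collection with $d_{G}\le0$. This is impossible.
Thus $(\tau,c)\mapsto(q,f)$ is bijective, and the triple $(-ah-B,ah,B)$ is irreducible
exactly when $f\neq0$.
\end{proof}

\subsection{Sums of two elements of $\sN$}
\begin{prop}\label{prop:C}
The conditions in rows $3$, $8$ and $9$ are necessary and sufficient.
\end{prop}
\begin{proof}
{\em Row $3$.} If $x=0$, then all nonzero multiples of a solution are solutions.
Since $d_{G}=0$, the zero tuple would lie in the closure of the orbit of a solution.
This contradicts stability.

Let $x\neq0$. Put $\gamma=-x_{3}$ and $\beta=x_{1}-x_{3}$, and consider
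\[
 X=se_{\gamma}+te_{\beta}\in\g_{\ge2},\qquad Y=e_{-\gamma}+e_{-\beta}\in\g_{\le-2}.
\]
Let $w_{1},\ldots,w_{7}$ be vectors of weights $-x_{2},x_{1},x_{3},0,-x_{3},-x_{1},x_{2}$.
Up to nonzero factors, the root vectors act by
\[
 e_{\gamma}\colon\ w_{1}\mapsto w_{2},\ \ w_{3}\mapsto w_{4}\mapsto w_{5},\ \
 w_{6}\mapsto w_{7};\qquad
 e_{\beta}\colon\ w_{3}\mapsto w_{2},\ \ w_{6}\mapsto w_{5}.
\]
The opposite root vectors reverse the arrows.
So $X+Y$ is tridiagonal with zero diagonal, and the products of opposite entries are
$s,t,2s,2s,t,s$. Its characteristic polynomial is
\[
 z(z^{2}-s-t)\bigl(z^{4}-(5s+t)z^{2}+4s^{2}\bigr).
\]
This equals $z\prod_{i}(z^{2}-x_{i}^{2})$ when
\[
 s=-\tfrac12x_{1}x_{2},\qquad t=\tfrac12(x_{1}-x_{3})(x_{2}-x_{3}).
\]
We order the coordinates so that a zero coordinate comes last and equal coordinates come
first. Then $st\neq0$.

We show that $V$ is irreducible under $X$ and $Y$.
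The operator $X^{2}$ has image $\C w_{5}$ and kernel $w_{5}^{\perp}$.
So for a submodule $U$, either $U$ or $U^{\perp}$ contains $w_{5}$.
A submodule containing $w_{5}$ contains, in turn, $w_{3},w_{1},w_{2},w_{4},w_{6},w_{7}$,
as one sees from $Y^{2}w_{5}$, $YXw_{3}$, $Xw_{1}$, $Xw_{3}$, $Yw_{5}$ and $Xw_{6}$.
Hence $U$ is $V$ or $0$, and $(-X-Y,X,Y)$ is a solution.

{\em Rows $8$ and $9$.} Let $b\neq0$ and $x=(b,-b,0)$.
The element $(e_{\gamma}+b^{2}e_{\beta})+e_{-\beta}$ has characteristic polynomial
$z^{3}(z^{2}-b^{2})^{2}$, and the arrows above show that it has rank six.
So it lies in $\sR_{x}$, and $\sR_{x}\subset\sN+\sM$.
Take a solution of row 2 with $b\neq\pm a$, or a solution of row 3, and split its regular
residue in this way. The resulting quadruple is still irreducible.
\end{proof}

\subsection{Triples containing $\sA_{a}$ and $\sN$}
For $X\in\sA_{a}$, let $u$ span $\ker X\subset V$, with $\langle u,u\rangle=1$. Put
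\[
 I(X,Y)=\langle Y^{2}u,u\rangle .
\]
This is a regular $G$-invariant function on $\sA_{a}\times\g$, because the projection onto
$\ker X$ is a fixed polynomial in $X$.
If $X=ah-W_{1}-W_{2}-W_{3}$ with $W_{j}\in\g_{j}$, then
\begin{equation}\label{eq:kernel}
 u=v_{0}+\frac{W_{1}v_{0}}{a}+\frac{W_{2}v_{0}}{2a}.
\end{equation}
Here we used $W_{1}^{2}v_{0}=0$, which holds because $W_{1}$ is $L$-conjugate to a multiple
of a short root vector.

We shall prove irreducibility by comparing $I$ with its values on reducible triples.

\begin{lem}\label{lem:values}
Let $(X,C,Y)$ be a reducible triple with sum zero, where $X\in\sA_{a}$ and
$Y\in\overline{\sN}$. Let $b\neq0$.
\begin{enumerate}
\item If $C\in\sA_{b}$, then $I=-(a^{2}-b^{2})^{2}/a^{2}$.
\item If $C\in\sB_{b}$, then either $b=\pm a$ and $I=0$, or $b=\pm3a$ and $I=-16a^{2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Project the triple to a maximal proper Levi subalgebra. This changes neither $I$ nor the
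closed orbits of $X$ and $C$. The central components of $X$ and $C$ are then opposite.
Their components $X',C'$ in $\fsl_{2}$ are semisimple, and $X'+C'+Y=0$.

Suppose that the roots of the Levi subalgebra are $\pm(x_{1}-x_{2})$.
Then $Y^{2}=0$ on $V$, so $I=0$.
If one of $X',C'$ vanishes, then both do, and $C=-X$ belongs to $\sA_{a}$.
Otherwise the central coordinate $x_{3}$ is $\pm a$ on $X$, and is $\pm b$ or $0$ on $C$.
In each case $b=\pm a$.

Suppose that the roots are $\pm x_{3}$. The pair $(x_{1}-x_{2},x_{3})$ consists of the
central coordinate and the root. Up to signs, it equals $(0,2a)$ or $(3a,a)$ on $\sA_{a}$,
and $(2b,0)$ or $(b,b)$ on $\sB_{b}$. Thus $X'\neq0$, and therefore $C'\neq0$.
Let $\pm a'$ and $\pm b'$ be the eigenvalues of $X'$ and $C'$ on $\C^{2}$.
We may assume $X'=a'h$. The $h$-component of $Y$ is then $\eta h$, where
$\eta=(b'^{2}-a'^{2})/2a'$. The kernel of $X$ lies in $V_{-2}\oplus V_{0}\oplus V_{2}$,
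which is the adjoint representation of $\fsl_{2}$. There
$(\mathrm{ad}\,Y)^{2}h=-4\eta Y$, so
\[
 I=-4\eta^{2}=-(a'^{2}-b'^{2})^{2}/a'^{2}.
\]
In case 1, either $(a',b')=(\pm a,\pm b)$, or $b=\pm a$ and $b'=\pm a'$.
In case 2, we get $b=\pm3a$ and $(a',b')=(\pm a/2,\pm3a/2)$.
\end{proof}

\begin{prop}\label{prop:D}
The conditions in rows $4$ and $12$ are necessary and sufficient.
\end{prop}
\begin{proof}
We describe elements of $\sN$ by isotropic planes, following an idea of
Levasseur--Smith \cite{LS}. Put
\[
 (p\wedge q)v=\langle p,v\rangle q-\langle q,v\rangle p,\qquad \iota_{y}v=y\times v.
\]
Recall that $\g$ is the orthogonal complement of the operators $\iota_{v}$ in
$\mathfrak{so}(V)$. Suppose that $p,q$ span an isotropic plane and that $y=p\times q\neq0$.
Put $Y=3\,p\wedge q-\iota_{y}$. Then
$\tr(Y\iota_{v})=-6\langle v,y\rangle+6\langle v,y\rangle=0$, so $Y\in\g$.
Moreover $Y^{2}v=\langle y,v\rangle y$ and $y$ is isotropic, so $Y\in\sN$.

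Write $\iota=\iota_{v_{0}}$. It acts on $E$ by a scalar $\epsilon$ with $\epsilon^{2}=-1$,
and on $E^{*}$ by $-\epsilon$. Hence $h=2\epsilon\iota$ on
$V_{\mathrm{ev}}=V_{-2}\oplus V_{0}\oplus V_{2}$, and $h=-\epsilon\iota$ on
$V_{\mathrm{odd}}=V_{-1}\oplus V_{1}$.
The space $V_{\mathrm{ev}}$ is closed under the cross product, which is the usual
three-dimensional one there.

Let $\lambda\neq0$. Choose an isotropic $q\in V_{\mathrm{ev}}$ with
$q_{0}:=\langle q,v_{0}\rangle=\lambda/\epsilon$.
Choose $p'\in V_{\mathrm{ev}}$ with $p'\times q=q$. Then $\langle p',q\rangle=0$ and
$\langle p',p'\rangle=-1$.
Choose $p''\in V_{\mathrm{odd}}$ with $\langle p'',p''\rangle=1$, and put $p=p'+p''$.
Then $p,q$ span an isotropic plane, and $y=q+y''$ with $y''=p''\times q$.

For $\xi\in\g$ we have $\tr(\xi Y)=6\langle p,\xi q\rangle$.
This vanishes for $\xi\in[\g_{0},\g_{0}]$, and equals $-12\epsilon q_{0}$ for $\xi=h$.
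Since $\tr h^{2}=12$, the degree zero component of $Y$ is $Y_{0}=-\lambda h$.
For nonzero $a,b$ with $a+b=\lambda$, put
\[
 X=ah-Y_{1}-Y_{2}-Y_{3}\in\sA_{a},\qquad C=bh-Y_{-1}-Y_{-2}-Y_{-3}\in\sA_{b}.
\]
Then $X+C+Y=0$. We have
\[
 Yv_{0}=-2\iota q+(-3q_{0}p''+\iota y''),
\]
where the first term is even and the second is odd.
The projection $V_{\mathrm{odd}}\to V_{1}$ is $(1-\epsilon\iota)/2$, and
\[
 \langle y'',p''\rangle=\langle y'',y''\rangle=0,\qquad
 \langle y'',\iota p''\rangle=-q_{0}.
\]
It follows that $\langle y,Y_{1}v_{0}\rangle=-\frac32\epsilon q_{0}^{2}$.
Also $Y_{2}v_{0}$ is $2\epsilon$ times the $V_{2}$-component of $q$.
Since $q$ is isotropic, $\langle y,Y_{2}v_{0}\rangle=-\epsilon q_{0}^{2}$.
Now \eqref{eq:kernel} gives $\langle y,u\rangle=q_{0}(a-2\lambda)/a$, and hence
\[
 I=\langle y,u\rangle^{2}=-(a+b)^{2}(a+2b)^{2}/a^{2}.
\]
This differs from the value in Lemma \ref{lem:values} unless $b=-2a$.
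As $\sA_{b}=\sA_{-b}$, we may choose the sign of $b$ so that $b\notin\{-a,-2a\}$.
This settles row 4.

In row 12, write $H_{\mathrm{res}}=\lambda h$. If $\lambda\neq0$, take $a=b=\lambda/2$
above. A subalgebra containing $h$ and $Y$ contains $X$ and $C$, so $(h,Y)$ is
irreducible. If $\lambda=0$, the residues of a solution can be rescaled.
Since $d_{G}=0$, the pair $(H_{1},0)$ would lie in the closure of the orbit of a solution.
This contradicts stability.
\end{proof}

\begin{prop}\label{prop:E}
The condition in row $5$ is necessary and sufficient.
\end{prop}
\begin{proof}
Suppose that $(\sA_{a},\sB_{0},\sN)$ has a solution.
On $W=\C^{2}$, take two nilpotent matrices whose sum has eigenvalues $\pm a$.
With the negative of their sum placed first, they form a triple generating $\fsl_{2}$.
The three residues on $\mathrm{Hom}(W,V)$ have kernels of dimensions $4$, $5$ and $6$.
Their ranks thus sum to $27<28$. By Lemma \ref{lem:scott} and self-duality, $W$ embeds in
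$V$ as an invariant plane. This plane is isotropic, since $\fsl_{2}$ preserves no nonzero
symmetric form on $W$. The cross product either vanishes on it or produces an invariant
isotropic line. Both cases contradict irreducibility.

Now let $b\neq0$, with its sign chosen so that $b\notin\{a,-3a,9a\}$.
Put $n_{1}=n+1$ and $n_{2}=n$, and consider the curve
\[
 Z(n)=\begin{pmatrix}
 n_{1}&0&-n_{1}^{4}n_{2}^{2}\\
 0&n_{2}&n_{1}^{2}n_{2}^{4}\\
 n_{1}^{-1}n_{2}^{-2}&n_{1}^{-2}n_{2}^{-1}&-n_{1}-n_{2}
 \end{pmatrix}
\]
of regular nilpotent matrices. We work near a point where $r:=n_{1}n_{2}$ equals
$2a/(b-9a)$, so that $b=a(9+2/r)$ there.
Lift the curve locally to $B(n)\in\sM$ as in Section \ref{sec:min}, and put
\[
 C=-a\,\frac{dB}{dn}=\sum_{j}C_{j},\qquad C_{j}\in\g_{j}.
\]
Clearly $C_{0}=-ah$.

We show that $C_{-1}=0$. Let $\phi\in E^{*}$ be the $E^{*}$-component of $B$.
It is killed by the centralizer of $Z$ in $\fsl(E)$, so $\phi Z=0$.
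By equivariance, $\phi(v)^{3}$ is therefore a fixed multiple of $\det(Z^{2}v,Zv,v)$ for
$v\in E$. For the first two basis vectors, this determinant equals $Z_{23}Z_{31}^{2}=1$
and $-Z_{13}Z_{32}^{2}=1$ respectively. So the first two coordinates of $\phi$ are
constant along the curve. They form the $\g_{-1}$-component of $B$, which proves the claim.

Next we show that $C\in\sB_{b}$. Let $(\,,)=\frac12\tr_{V}$, which restricts to the trace
form of $\fsl(E)$. If $B$ is a long root vector, then $[\xi,B]$ equals $-(\xi,B)$ times its
coroot, plus terms of positive degree for that coroot.
Hence $[\xi,B]\in\sB_{(\xi,B)}$ whenever $(\xi,B)\neq0$.
In our case $dB/dn=[\xi,B]$ for any $\xi\in\fsl(E)$ with $dZ/dn=[\xi,Z]$, and
$(\xi,B)=\tr(\xi Z)$.

To compute this, write $Z=DSD^{-1}$, where $S$ is symmetric and
$D=\mathrm{diag}(d_{1},d_{2},1)$ with $d_{1}^{2}=-n_{1}^{5}n_{2}^{4}$ and
$d_{2}^{2}=n_{1}^{4}n_{2}^{5}$. We have $dS/dn=[\eta,S]$, and by transposing we may take
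$\eta$ antisymmetric. Then $\tr(\eta S)=0$, so
\[
 \tr(\xi Z)=\sum_{i=1}^{2}n_{i}\frac{d\log d_{i}}{dn}
 =5+\frac{2n_{1}}{n_{2}}+\frac{2n_{2}}{n_{1}}=9+\frac{2}{r}=\frac{b}{a}.
\]
Thus $C\in\sB_{b}$.

Put $X=ah-C_{1}-C_{2}-C_{3}\in\sA_{a}$ and $Y=-C_{-2}-C_{-3}\in\overline{\sN}$, so that
$X+C+Y=0$. Let $t_{j}=(C_{j},C_{-j})$. From the matrix we find
\[
 t_{3}=a^{2}\sum_{i=1}^{2}\frac{dZ_{i3}}{dn}\frac{dZ_{3i}}{dn}
 =\frac{2a^{2}(9r+2)(3r+1)}{r^{2}}=b(b-3a).
\]
Since $2b^{2}=(C,C)=6a^{2}+2t_{2}+2t_{3}$, we get $t_{2}=3a(b-a)$.
In the short root $\fsl_{2}$ we have $C_{-2}C_{2}v_{0}=\frac23t_{2}v_{0}$.
Also $Y^{2}=C_{-2}^{2}$ on $V$, for reasons of degree. So \eqref{eq:kernel} gives
\[
 I=-(t_{2}/3a)^{2}=-(b-a)^{2}.
\]
By Lemma \ref{lem:values} and our choice of sign, reducibility would require $b=-a$ and
$I=0$, or $b=3a$ and $I=-16a^{2}$. In both cases our value is $-4a^{2}$.
Hence the triple is irreducible.
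\end{proof}

\section{Proof of the main theorem and of Oshima's conjecture}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (I) is sufficient by Proposition \ref{prop:range}.
If it fails, Proposition \ref{prop:list} reduces the problem to the twelve rows.
These are decided by Propositions \ref{prop:A}, \ref{prop:B}, \ref{prop:C}, \ref{prop:D}
and \ref{prop:E}.
\end{proof}

\begin{cor}\label{cor:osh}
Let $\mathbf{S}$ be a collection of spectral types for $G_{2}$. The following are
equivalent.
\begin{enumerate}
\item $\mathbf{S}$ is irreducibly realizable.
\item $\mathbf{S}$ is versally realizable.
\item The finest unfolding $\mathbf{S}^{\mathrm{reg}}$ is irreducibly realizable.
\end{enumerate}
\end{cor}
\begin{proof}
The implications $1\Leftrightarrow2\Rightarrow3$ are proved in \cite[\S6]{H3}.
Assume 3, and assume that $\mathbf{S}$ has an irregular pole, as otherwise there is nothing
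to prove. The collections $\mathbf{S}$ and $\mathbf{S}^{\mathrm{reg}}$ have the same
symbol, hence the same $\delta$ and $m$. So we are done if (I) holds.

Otherwise the symbol is $\sR\sB\sM$, $\sR\sA\sM$ or $\sA\sA\sN$, and $\mathbf{S}$ has the
shape of row 10, 11 or 12. Choose $x$ generic in the center of $\lv_{0}$.
The conditions of rows 11 and 12 then hold, since this center contains $(1,1,-2)$.
In row 10, the condition of row 1 for $\mathbf{S}^{\mathrm{reg}}$ shows that $L_{0}$ has no
short root. So $L_{0}$ is a torus, and the condition of row 10 holds as well.
\end{proof}

\end{document}
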